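# How Long Can Messages Be Before CBC-MAC Collides?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two messages of at most $\ell$ blocks and a random permutation on $N=2^n$ points, how likely are the messages to have the same CBC-MAC? This probability governs the security of encrypted CBC-MAC (EMAC) and the quality of CBC as a randomness extractor. Bellare, Pietrzak and Rogaway bounded it by $\ell^{o(1)}/N+O(\ell^4/N^2)$, which is nearly optimal only up to $\ell=N^{1/4}$.

We determine the probability for every pair of messages of length up to $N^{1-\varepsilon}$. It equals $\kappa/N$, with error $\ell^{1+o(1)}/N^2$, where $\kappa$ is an explicit integer of size $\ell^{o(1)}$. Consequently, EMAC is secure for $2^{n/2-o(n)}$ messages of $2^{(1-\varepsilon)n}$ blocks each, and CBC extracts randomness from inputs of that length.

## 1 Introduction

A key can safely authenticate only so much data. For the CBC family of authentication codes, the birthday attack limits the number of messages. The security proofs also limit the length of each message, although no attack is known to justify the limits they impose.

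Let $G=\{0,1\}^n$ and $N=2^n$, and write $+$ for XOR. For a permutation $\pi$ of $G$ and a message $M=(M_1,\dots,M_a)\in G^a$ with $a\ge1$, set
$$y_0=0,\qquad y_i=\pi(y_{i-1}+M_i),\qquad \mathrm{CBC}_\pi(M)=y_a .$$
Message length enters the analysis through the following problem.

> *CBC Collision Problem:* Given distinct messages $M,M'$ of at most $\ell$ blocks, estimate $\mathrm{CP}(M,M')=\Pr_\pi[\mathrm{CBC}_\pi(M)=\mathrm{CBC}_\pi(M')]$ for uniformly random $\pi$.

Let $d(k)$ be the number of divisors of $k$, and let $d^*(\ell)=\max_{k<\ell}d(k)=\ell^{o(1)}$. The known general upper bounds are:

- $O(\ell^2/N)$, from the classical analyses [BKR00, PR00, BR05];
- $O(d^*(\ell)/N+\ell^4/N^2)$, due to Bellare, Pietrzak and Rogaway [BPR05], with a correction by Jha and Nandi [JN16].

The second bound deteriorates past $\ell=N^{1/4}$, and both are vacuous at $\ell=\sqrt N$. At that length, the computation on a single message begins to repeat its own inputs to $\pi$. Our aim is to *find the collision probability for messages almost as long as the entire table of $\pi$*, where there are polynomially many such repetitions.

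### 1.1 Results

We first define the integer $\kappa=\kappa(M,M')$. Assume $|M|\ge|M'|$. Delete the longest common prefix and then the longest common suffix, leaving $U$ and $U'$. Let $j=|U|$.

- If $U'$ is empty, let $W=U$. If $|U'|=1<j$, let $W=(U_2,\dots,U_{j-1},\,U_j+U_1+U_1')$. In both cases $\kappa=d(k)$, where $k$ is the largest integer such that $W$ is a $k$-th power.
- If $|U'|=j=1$, then $\kappa=0$.
- If $|U'|\ge2$, then $\kappa=1$.

Table 1 summarizes our bounds.

| Quantity | Bound from [BPR05, JN16] | This paper |
|---|---|---|
| $\mathrm{CP}(M,M')$ | $O(d^*(\ell)/N+\ell^4/N^2)$ | $\kappa/N\pm O(\ell^{1+\eta}/N^2)$ [Theorems 1, 2] |
| $\max_{M\ne M'}\mathrm{CP}(M,M')$ | $O(d^*(\ell)/N+\ell^4/N^2)$ | $(d^*(\ell)\pm o(1))/N$ [Corollary 4] |
| EMAC advantage, $q$ queries | $O(q^2d^*(\ell)/N+q^2\ell^4/N^2)$ | $O(q^2d^*(\ell)/N)$ [Corollary 2] |

*Table 1: Bounds for $2\le\ell\le N^{1-\varepsilon}$, for any fixed $\varepsilon,\eta>0$.*

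There are three main points.

1. For each pair of messages, $N\cdot\mathrm{CP}(M,M')$ is determined up to $o(1)$, uniformly over $\ell\le N^{1-\varepsilon}$.
2. The birthday attack on EMAC is optimal up to the factor $d^*(\ell)$ throughout this range. The total number of authenticated blocks may far exceed $N$.
3. Messages of equal length have $\kappa\le1$. The leading constant is what makes CBC an extractor at these lengths (Corollary 3).

The proof has two steps. First, we ignore most repetitions in the computation and record only those that involve a few distinguished positions. Each recorded repetition has $O(\ell)$ possible locations and costs a factor $O(1/N)$ in probability. Outside a negligible event, the computation therefore folds onto a graph made of a bounded number of paths.

There are still too many such graphs for a union bound. In the second step, we use periodicity in words to show that each graph contains a member of a short list of unlikely configurations.

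#### 1.1.1 Comments on the Parameters

The constants depend on $\varepsilon$ and $\eta$ and are large. Our results are therefore asymptotic in $n$, and we claim no numerical improvement at $n=64$ or $128$. They concern random permutations, so a block cipher adds its usual pseudorandomness term. We do not treat single-key variants such as OMAC.

### 1.2 Related Work

Bellare, Kilian and Rogaway [BKR00] gave the first analysis of CBC-MAC, and Petrank and Rackoff [PR00] analyzed EMAC. The structure graphs of [BPR05] record every internal collision. Our systems are a variant in which only selected collisions are recorded.

Pietrzak [Pie06] and Jha and Nandi [JN16] obtained the bound $O(q^2/N)$ for EMAC in parameter ranges with $\ell<N^{1/8}$ and $\ell<N^{1/4}$, respectively. In those ranges their bounds are better than ours by the divisor factor. Chattopadhyay, Jha and Nandi [CJN22] proved $O(q^2/N+q\ell^2/N)$ for OMAC, XCBC and TMAC.

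Dodis et al. [DGH+04] analyzed CBC as an extractor, using an equal-length collision estimate with an error term of order $\ell^6/N^3$. Balachandran et al. [BJNP23] supplied proofs missing from that paper.

The leading term $d(k)$ also appears in Nica's theorem on fixed points of a fixed word in random permutations [Nic94]. We borrow the use of graph quotients for such questions from [BS87, LP10, PP15], and folding from Stallings [Sta83]. Treating periodic and aperiodic text separately at a given scale is a standard device in string algorithms; see, for example, [KK19].

### 1.3 Organization

Section 2 translates collisions into equations on graphs. Section 3 proves the main upper bound, and Section 4 applies it to EMAC and extraction. Section 5 gives the lower bounds.

## 2 Preliminaries

Implied constants may depend on the parameters fixed in a statement. We assume $N$ is large in terms of these parameters, since the constants absorb smaller $N$.

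**Definition 1.** A *system* is a finite connected directed multigraph in which each edge $e$ has a tail offset $\alpha(e)\in G$ and a head offset $\beta(e)\in G$. An *assignment* $z$ gives each vertex a value in $G$. The *entry* of an edge $e=(u\to v)$ is the input–output pair $(z_u+\alpha(e),\,z_v+\beta(e))$.

A permutation *satisfies* $z$ if it contains all these entries. The *weight* of $z$ is the probability that a random permutation satisfies it. We discard assignments of weight zero. The weight of a set of assignments is the sum of their weights, and $\mathrm{wt}(S)$ is the total weight for the system $S$.

**Definition 2.** A *morphism* $f:S\to S'$ is a graph homomorphism that preserves offsets up to adding a constant $c_v$ at each vertex $v$ of $S$. An assignment $z'$ of $S'$ pulls back to $z_v=z'_{f(v)}+c_v$, and we say that $z$ *factors through* $f$. If $f$ is surjective, we call $S'$ a *quotient*. In that case $z$ determines $z'$, and they have the same weight.

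Suppose edges $e,e'$ have different tails. To *merge* their tails, shift the offsets at one tail so that $\alpha(e)=\alpha(e')$, and identify the two vertices. Merging heads is analogous. Every assignment giving $e$ and $e'$ the same entry factors through the result.

**Definition 3.** A system is *folded* if no two edges have the same tail and tail offset, or the same head and head offset. To *fold* a system, repeatedly take such a pair, merge their other ends, and identify the two edges.

Every assignment factors through the folded system, which does not depend on the assignment. This operation is Stallings folding with edges labelled by their entries. We use two standard facts [Sta83]:

- Folding a tree gives a tree.
- Folding a system that consists of a folded subsystem $\Lambda$ with trees attached again gives $\Lambda$ with trees attached.

The *rank* of a system is $\#\text{edges}-\#\text{vertices}+1$. For positive rank, its *core* is what remains after repeatedly deleting leaves.

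**Definition 4.** A *marked* system has a nonempty set of *nodes*, including every vertex whose in-degree or out-degree differs from $1$. The nodes divide the system into directed paths, called *arcs*.

Under an assignment, an edge is *private in* a subsystem if no other edge of that subsystem has its entry. The assignment is *faithful* if every edge incident to a node is private in the whole system.

In a quotient, we mark the images of nodes and any further vertices that Definition 4 requires. A quotient of rank $r$ of a system with $k$ arcs has $O(k+r)$ arcs. Indeed, its sources and sinks are images of nodes, and its number of vertices of degree at least $3$ is at most $2r$ plus its number of leaves.

**Proposition 1.** *Let $S$ be a system with at most $L<N$ edges.*

1. *We have $\mathrm{wt}(S)\le N$, with equality for trees.*
2. *Let $Z$ be a set of assignments of a connected subsystem. The assignments of $S$ that restrict into $Z$ have weight at most that of $Z$.*
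3. *If $r$ edges are private under $z$, then the weight of $z$ is between $N^{-r}$ and $(N-L)^{-r}$ times its weight with those edges deleted.*

*Proof.* Weight is the expected number of satisfied assignments. Given $\pi$, a satisfied assignment is determined by its value at one vertex, and on a tree every value extends. This proves (1) and (2). An assignment with $t$ distinct entries has weight $1/(N(N-1)\cdots(N-t+1))$, which gives (3). ∎

The *word* of a walk $e_0,\dots,e_m$ has $m$ letters. Its $i$-th letter records the directions in which $e_{i-1}$ and $e_i$ are traversed, and the sum of their offsets at the vertex between them. *Positions* index edges. In a folded system, a walk is determined by its word and by its edge and direction at one position.

A *loop* is a folded system whose underlying graph is a cycle. It is determined by its cyclic word. Morphisms from loops to a folded system are the same as closed walks that never backtrack, including at the closing vertex.

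If the word of a loop $w$ is a $j$-th power, then $w$ covers a loop $w_j$ exactly $j$ times. We call $w_j$ a *root* of $w$. In particular, $w_1=w$ is a root.

**Proposition 2.** *If $\kappa=0$, then $\mathrm{CP}(M,M')=0$. Otherwise $\mathrm{CP}(M,M')=\mathrm{wt}(w)/N$ for a loop $w$ with at most $2\ell$ edges, at most two changes of direction, and exactly $\kappa$ roots.*

*Proof.* Conjugating $\pi$ by a translation shows that the collision probability is the same for every initial value $y_0$. We may therefore take $y_0$ uniform. For fixed $\pi$, each block acts bijectively on the state. Hence the common suffix is irrelevant, and the state $y$ after the common prefix is uniform and independent of $\pi$.

Thus $N\cdot\mathrm{CP}$ is the expected number of states $y$ that $U$ and $U'$ send to the same state. There are four cases.

- If $U'$ is empty, these states correspond to the satisfied assignments of a directed cycle with word $U$.
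- If $|U'|=1<j$, the last two inputs must agree. Eliminating $y$ gives a directed cycle with word $W$.
- If $|U'|=j=1$, the two inputs always differ.
- If $|U'|\ge2$, we get two directed paths, of $|U|-1$ and $|U'|-1$ edges, from the vertex $y$ to a vertex holding the common last input. The system is folded because the first blocks differ and the last blocks differ.

The first two loops have $d(k)$ roots. The last has exactly two changes of direction, so its only root is itself. ∎

The *period* of a word means its least period, taken to be $1$ for the empty word. We use the following form of the Fine–Wilf theorem.

**Fact 1 ([FW65]).** *If two factors of a word have periods $p,p'$ and overlap in at least $p+p'$ letters, then $p=p'$ and their union has period $p$.*

## 3 Upper Bounds for the Collision Probability

This section proves our main theorem.

**Theorem 1.** *Fix $\varepsilon,\eta>0$. Any distinct messages $M,M'$ of at most $\ell\le N^{1-\varepsilon}$ blocks satisfy*
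$$\mathrm{CP}(M,M')\le\frac{\kappa(M,M')}{N}+O\!\left(\frac{\ell^{1+\eta}}{N^2}\right).$$

Section 3.1 reduces the problem to systems with a bounded number of arcs. Sections 3.2 and 3.3 study closed walks in such systems and use no probability. Section 3.4 combines the two parts.

### 3.1 Reduction to Few Arcs

Call $(S,E)$ a *frame* if $S$ is a folded marked system and deleting the edge set $E$ leaves a spanning tree. An assignment is *admissible* if every edge of $E$ is private in the core. For a tree, every assignment is admissible.

**Lemma 1.** *Fix $k$ and $R\ge0$. Let $(S,E)$ be a frame of rank $r$ with at most $k$ arcs and at most $L\le N/2$ edges. For each $0\le j<R$ there is a family $\mathcal Q_j$ of $O(L^j)$ frames $(S',E')$, with $S'$ a quotient of $S$ of rank $r+j$, such that the following holds.*

*Apart from an exceptional set of weight $O(N^{1-r}(L/N)^R)$, every admissible assignment factors through one of these frames, is faithful there, and makes $E'$ private in $S'$. The only member of $\mathcal Q_0$ is $(S,E)$.*

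*Proof.* We use induction on $R$, for all $k$ at once. For $R=0$, Proposition 1 lets us declare every admissible assignment exceptional. Let $R\ge1$.

**Raising the rank.** Suppose an assignment has the following three properties.

- $\Lambda$ is a connected subsystem, containing the core if $r>0$.
- $g$ is an edge of the tree $\Lambda-E$, and $E\cup\{g\}$ is private in $\Lambda$.
- Two edges $e,e'$ of $S$ have the same entry, and their tails (or their heads) lie in $\Lambda$ on opposite sides of $g$.

Merge those two ends and fold. The merge joins the two components of $\Lambda-E-g$ into a tree. Folding $\Lambda$ keeps this a tree and never involves a private edge. The rest of $S$ contributes only attached trees. We obtain a frame $(S',E\cup\{g\})$ of rank $r+1$ on which the assignment is admissible.

Each use of this step below has $O(L)$ choices of $(\Lambda,g,e,e')$. For each choice we apply the induction hypothesis with $R-1$. This gives $O(L^j)$ frames of rank $r+j$, and exceptional weight $O(L\cdot N^{-r}(L/N)^{R-1})$, as required.

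**Trees.** Let $r=0$. Faithful assignments are covered by $\mathcal Q_0$. Otherwise, choose an edge $e$ incident to a node and another edge $e'$ with the same entry. Choose them so that the path $P$ beginning with $e$ and ending with $e'$ is as short as possible.

If $e$ and $e'$ point the same way along $P$, raise the rank with $\Lambda=P-e'$ and $g=e$.

If they point in opposite ways, let $\Lambda=P-e-e'$, whose two ends are to be merged. This path contains an edge because $S$ is folded. The direction along $P$ changes at a vertex of $\Lambda$, which must be a node. Let $g$ be an edge of $\Lambda$ at that node.

In both cases $g$ is private in $\Lambda$, by the minimality of $P$. There are $O(1)$ choices for $e$ and $g$, and at most $L$ for $e'$.

**Positive rank.** Let $r\ge1$. Start with the core $\Lambda_0$ and add one arc at a time, obtaining connected subsystems $\Lambda_0\subset\Lambda_1\subset\dots\subset S$. Let $a_i$ be the edge of the $i$-th added arc that touches $\Lambda_{i-1}$.

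Consider the $O(1)$ subsystems $\Lambda$ of the form $\Lambda_i$ or $\Lambda_{i-1}+a_i$. Write $T(\Lambda)$ for the tree $\Lambda-E$, marked by the nodes of $S$ it contains, the ends of edges of $E$, and its leaves.

*Case 1: for one such $\Lambda$, the set $E$ is private in $\Lambda$, but the assignment is not faithful on $T(\Lambda)$.*

Apply the tree case to $T(\Lambda)$, with the same $R$. By Proposition 1, the assignments whose restriction is exceptional have weight $O(N^{-r}\cdot N(L/N)^R)$.

Every other restriction factors through one of $O(L^j)$ frames $(T',E')$ of rank $j$, where $1\le j<R$. Together, $T'$ and $E$ form a folded system in which $E\cup E'$ is private. Make the same identifications in $S$ and fold. The assignment is admissible on the resulting frame, which has rank $r+j$. The induction hypothesis with $R-j$ gives the required bounds.

*Case 2: there is no such $\Lambda$.*

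If $E$ is private in $S$, the assignment is faithful on $T(S)$, hence on $S$, and $\mathcal Q_0$ covers it. Otherwise, let $i\ge1$ be least such that $E$ is not private in $\Lambda_i$.

Suppose first that $a_i$ has the same entry as some $e\in E$. Let $u$ be the end of $a_i$ in $\Lambda_{i-1}$, and let $u'$ be the corresponding end of $e$. These vertices differ because $S$ is folded. Let $g$ be the first edge on the path from $u$ to $u'$ in $T(\Lambda_{i-1})$. The assignment is faithful on this tree, so $g$ is private in $\Lambda_{i-1}$. We can therefore raise the rank.

Otherwise $E$ is private in $\Lambda_{i-1}+a_i$, and faithfulness makes $a_i$ private there too. Follow the new arc away from $\Lambda_{i-1}$. Let $e'$ be the first edge after $a_i$ that has the same entry as some $e\in E\cup\{a_i\}$. Let $\Lambda$ consist of $\Lambda_{i-1}$ and the part of the arc before $e'$.

The end of $e$ corresponding to the near end of $e'$ lies in $\Lambda_{i-1}$. When $e=a_i$, this holds because arcs are directed. We can thus raise the rank with $g=a_i$. ∎

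We will need privacy for edges chosen after the quotient is known.

**Corollary 1.** *Fix $k$ and $R$. There is a constant $K$ with the following property. Let $S$ be a folded marked tree with at most $k$ arcs and $L\le N/2$ edges. For each folded marked quotient $\Gamma$ of $S$, choose any set $D(\Gamma)$ of edges, of size at most the number of arcs of $\Gamma$.*

*Apart from weight $O(N(L/N)^R)$, every assignment factors through a folded quotient $\Gamma$ with at most $K$ arcs, is faithful there, and makes $D(\Gamma)$ private.*

*Proof.* Apply Lemma 1. In each resulting frame $\Gamma$ of rank $j$, mark the ends of the edges of $D(\Gamma)$, and apply the lemma again with $R-j$. Assignments covered by $\mathcal Q_0$ are finished. The other nonexceptional assignments pass to frames of larger rank, where we repeat the procedure.

There are at most $R$ rounds, so the number of arcs stays bounded independently of the choice of $D$. In total, $O(L^j)$ frames of rank $j$ arise. Each contributes exceptional weight $O(N^{1-j}(L/N)^{R-j})$. ∎

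### 3.2 Some Facts about Closed Walks

Fix $K$. Let $w$ be a loop with $L$ edges, and let $\omega:w\to\Gamma$ be a morphism to a folded marked system with at most $K$ arcs. We view $\omega$ as a two-way infinite periodic walk. Since it never backtracks, it splits into complete *traversals* of arcs. The length and period of an arc are those of its word.

We regard $w$ as known, and $\Gamma$ and $\omega$ as unknown. To *guess* an object means to select it from a list that depends only on $w$, $K$ and earlier choices, and has size $O(L^\eta)$ for every fixed $\eta>0$. A bounded sequence of guesses is a guess. For example, we can guess:

- which of finitely many cases holds;
- a power of two that is at most $2L$;
- a divisor of a known positive integer of size $O(L)$, by the divisor bound.

A *repeat* is a pair of positions $i<j$ carrying the same edge. If the directions agree, then $e_i,\dots,e_{j-1}$ is a closed walk without backtracking. If they differ, then $e_{i+1},\dots,e_{j-1}$ is a nonempty closed walk, which stays nonempty after cancelling any backtracking at its closing vertex. In either case we call the result a *subloop*. Its word is determined by $w$, $i$ and $j$, and consists of a factor of the old word and one closing letter.

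Consider a walk whose word has period $p$ and at least $2p$ letters. Let $c$ be the lexicographically least rotation of its repeating block. The *cuts* of the walk are the positions, spaced $p$ apart, at which $c$ begins in the periodic extension of the word. Put $J=16K+1$.

**Lemma 2.** *Suppose $J$ cuts of such a walk lie in complete traversals, within the walk, of arcs shorter than $8p$. Then two of these cuts carry the same edge in the same direction.*

*Proof.* Take two edges of one arc that occur as cuts in traversals with the same direction. The word between them is both a prefix and a suffix of a power of $c$. The least rotation of a primitive word has no nonempty proper prefix that is also a suffix [Lot83]. Hence the distance between the two edges is a multiple of $p$. Each arc and direction therefore supplies at most $8$ cut edges. ∎

For a scale $\tau\ge1$, divide a finite word into *pieces* by repeatedly removing its longest prefix of period at most $\tau$. This uses as few pieces as possible. A factor of period at most $\tau$ shares letters with at most two pieces.

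A piece is *long* if it has at least $(J+16)\tau$ letters. A long piece of period $p$ is *guided* if it shares at least $8p$ letters with a traversal of an arc of period $p$.

**Lemma 3.** *Let $\tau$ be known, and let $X$ be a known factor of $\omega$ meeting only arcs of period at most $\tau$.*

1. *If a long piece of $X$ is not guided, we can guess a repeat in it whose positions are at most $J\tau$ apart.*
2. *If more than $4K$ nonfinal pieces are guided, we can guess a repeat in $X$, provided $X$ has $O(1)$ pieces.*

*In (1), the piece is assumed known.*

*Proof.* For (1), let $p$ be the period of the piece. By Fact 1, every traversal overlaps the piece in fewer than $8\tau$ letters, and every traversal contained in it is shorter than $8p$. Lemma 2 therefore applies to the first $J$ cuts after the first $8\tau$ letters.

For (2), consider a piece guided by an arc $B$. From $B$ onward, it follows the unique maximal walk that continues the period of $B$ in that direction. The piece ends where the next letter of $\omega$ breaks this period.

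If the last edge of the piece is not the last edge of a traversal, there is only one way to continue without backtracking. The periodic continuation of $B$ must then end there too. So there are at most $2K+2K$ possibilities for the last edge, and two of the pieces end at the same edge. ∎

**Lemma 4.** *Let $\tau$ be known, and let $A$ be an arc with period in $(\tau/2,\tau]$. Suppose we know $O(1)$ intervals of length $O(\tau)$, one of which contains a traversal of $A$. Then, for some edge $x$ of $A$, we can guess the position of $x$ in every traversal of $A$ contained in one of the intervals.*

*Proof.* If $\tau<64$, there are only $O(1)$ positions. Otherwise, since $A$ has length greater than $\tau/2$, we can guess from a grid an interval $I$ of length $\lceil\tau/8\rceil$ inside one traversal.

Consider the shortest factor of period greater than $\tau/16$ starting at the left end of $I$, and the shortest such factor ending at the right end of $I$. At least one exists inside the traversal. If neither did, Fact 1 would give $A$ period at most $\tau/16$. Guess this factor $Y$.

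Occurrences of $Y$ are more than $\tau/16$ apart, as are occurrences of its reversal. The intervals therefore contain $O(1)$ such occurrences. Guess which ones correspond to the same part of $A$. ∎

**Lemma 5.** *There is a constant $F=F(K)$ with the following property. Suppose every arc has period at most a known $\tau$, and the word of $w$ has more than $F$ pieces. Then we can guess a subloop whose word has at most $F+1$ pieces.*

*Proof.* We prove the following by induction on $k$: if a known factor $X$ meets at most $k$ arcs, all of period at most $\tau$, and has at least $F_k$ pieces, then we can guess a repeat in $X$. The case $k=0$ is vacuous with $F_0=1$. Set
$$m=4F_{k-1}+12,\qquad F_k=(4K+1)(m+1).$$

Let $A$ have the largest period among the arcs met by $X$. By repeatedly halving $\tau$ and rounding down, we can guess a scale at which this period lies in $(\tau/2,\tau]$. This does not decrease the number of pieces. Keep only the first $F_k$ pieces.

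Unless Lemma 3 gives a repeat, at most $4K$ of the nonfinal pieces are long. Some $m$ consecutive pieces then form an interval of length $O(\tau)$. If this interval contains two traversals of $A$, Lemma 4 gives a repeat.

Otherwise at most three traversals of $A$ meet the interval, counting partial ones at its ends. Each touches at most four pieces. Some $F_{k-1}$ consecutive pieces therefore avoid $A$, and the induction hypothesis applies to them.

Finally, take $F=F_K$ and apply the claim to the first $F$ pieces of $w$. ∎

### 3.3 A Short List of Witnesses

**Definition 5.** A *witness of order $s$* for $w$ consists of:

- connected systems $H_1\supseteq\dots\supseteq H_s$;
- edges $x_i\in H_i\setminus H_{i+1}$, with $H_{s+1}=\emptyset$, such that $x_i$ lies on a cycle of $H_i$;
- an *anchor*, which pairs one edge of $w$ with one edge of $H_1$.

The witness *occurs* in $\omega$ if there is a morphism from $H_1$ into the image of $\omega$ with two properties. The two anchor edges have the same image, and no other edge of $H_i$ has the same image as $x_i$.

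Each $x_i$ will cost a factor $O(1/N)$. The next lemma shows that we pay a factor $L$ for only $s-1$ of them.

**Lemma 6.** *Fix $K$ and $\eta>0$. For every loop $w$ with $L$ edges there are families $\mathcal W_1,\dots,\mathcal W_K$, where $\mathcal W_s$ consists of $O(L^{s-1+\eta})$ witnesses of order $s$, each with $O(L)$ edges.*

*For every morphism from $w$ to a folded marked system with $k\le K$ arcs, some member of order at most $k$ occurs. Each member of $\mathcal W_1$ is a loop with at most $O(1)$ more changes of direction than $w$.*

*Proof.* We construct a witness of order $s$ using a bounded number of guesses and $s-1$ choices among $O(L)$ options. We use induction on the number of arcs that $\omega$ uses, and replace $\Gamma$ by the image of $\omega$. A witness for a subloop is also a witness for $w$. We are therefore finished whenever we guess a subloop that misses an arc.

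We are also finished if we guess *all positions of some edge $x$*:

- If $x$ occurs once, then $w$ itself is a witness of order $1$.
- If two consecutive occurrences have the same direction, the subloop between them uses $x$ once and is a witness of order $1$.
- If they have opposite directions, that subloop misses $x$, and hence misses an arc.

Guess a power of two $\tau$ such that the largest period of an arc lies in $(\tau/2,\tau]$. By Lemma 5, we may assume that $w$ has at most $F+1$ pieces and still uses every arc.

**Case 1: every arc of period $p>\tau/2$ is shorter than $8p$.**

A long piece of period greater than $\tau/2$ cannot be guided. If there is one, Lemma 3 lets us pass to a subloop of length $O(\tau)$. Otherwise, no long piece contains a traversal of an arc of period greater than $\tau/2$.

Either way, all traversals of such an arc lie within $O(\tau)$ of the piece boundaries. Lemma 4 gives all positions of one of its edges, and we are finished.

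**Case 2: some arc $B$ has period $p>\tau/2$ and length at least $8p$.**

A *run* is a maximal periodic factor of the infinite word of $\omega$, with period at most $\tau$ and length greater than $4\tau$. Fact 1 has three consequences:

- An infinite run is the only run.
- Each position lies in at most two runs.
- Every run contains a piece boundary.

There are thus $O(1)$ runs up to shifts by $L$, and they are determined by $w$ and $\tau$.

The *line* is the maximal directed walk in $\Gamma$ that passes through $B$ and continues its period in both directions. Call an arc *major* if the line traverses it completely and its length is at least $8p$. Every traversal of a major arc by $\omega$ lies in a run of period $p$, and that run follows the line forward or backward. We guess these runs, and read their cuts in the direction of the line.

If the line repeats a major arc, or has the same edge at two cuts, it revisits an edge at the same phase of its word. Since $\Gamma$ is folded, the line is then a two-way infinite periodic walk.

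*Case 2a: the line is finite.*

Let $x$ be the first cut edge of its first major arc. In a run through $x$, the arcs completely traversed before that major arc are shorter than $8p$. They contain fewer than $J$ cuts, by Lemma 2. An initial partial traversal has fewer than $2\tau$ letters, by Fact 1 and the maximality of the run.

Hence $x$ is among the first $J+4$ cuts of the run. We can guess all its positions, and we are finished.

*Case 2b: the line is infinite.*

The line then repeats a shortest directed closed walk $\Omega$. The number $t$ of edges of $\Omega$ is a multiple of $p$. The walk traverses each major arc once and has fewer than $J$ cuts outside major arcs. It follows that $t=O(L)$.

Among any $J$ consecutive cuts of the line, one lies in a major arc. We can therefore guess a position of $\omega$ that is a cut in a major arc. Call its edge $x$. The walk $\Omega$ uses $x$ exactly once, and its word is determined by $t$. So **if we can guess $t$, then $\Omega$ is a witness of order $1$**, anchored at $x$. This applies when $\omega$ is one infinite run, because then $t$ divides $L$.

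Otherwise, guess the runs $\rho_1,\dots,\rho_h$ containing the traversals of the major arc of $x$, listed in cyclic order. Suppose $\rho_i$ has $m_i$ edges and uses $x$ exactly $j_i\ge1$ times. If $|m_i-j_it|\le2p$ for some $i$, then $j_it$ is one of at most five known multiples of $p$. We can then guess its divisor $t$. We may therefore assume that
$$|m_i-j_it|>2p\qquad\text{for every }i. \tag{1}$$

Choose $t$ among its $O(L)$ possible values, and guess each $j_i\in\{\lfloor m_i/t\rfloor,\lceil m_i/t\rceil\}$. Define two kinds of walks.

- Let $\rho_i'$ start where $\rho_i$ starts and follow the line for $m_i-j_it$ steps in the direction of $\rho_i$. A negative number means the opposite direction. This walk avoids $x$ and ends at the same point of $\Omega$ as $\rho_i$.
- Let $\sigma_i$ follow $\omega$ from the end of $\rho_i$ to the start of $\rho_{i+1}$, going backward if the two runs overlap. This walk also avoids $x$, since two runs cannot share a traversal of a major arc.

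Then
$$\omega''=\rho_1'\sigma_1\cdots\rho_h'\sigma_h$$
is a closed walk of length $O(L)$ that avoids $x$. Its word is known. At each junction, the offsets along $\omega$ and along the line can be compared through an edge of the run.

We claim that cancelling all backtracking in $\omega''$ leaves a nonempty closed walk $\omega'$. Lift $\omega$ to the universal covering tree of $\Gamma$. Let $\mathcal L$ and $\mathcal L'$ be the lifts of the line that contain $\rho_i$ and $\rho_{i+1}$. By maximality, they meet the lift of $\omega$ in exactly those runs, so they are distinct. They share at most $p$ edges, since a longer overlap would put them in the same phase and force them to coincide.

Lift $\rho_i'\sigma_i\rho_{i+1}'$ through this copy of $\sigma_i$. Its outer parts lie on $\mathcal L$ and $\mathcal L'$. If $\sigma_i$ goes forward and is nonempty, it is the bridge between these lines, and nothing cancels. Otherwise $\sigma_i\subseteq\mathcal L\cap\mathcal L'$, and all cancellation takes place within this intersection. Each junction thus removes at most $p$ edges from an end of $\rho_i'$. By (1), an edge of every $\rho_i'$ survives, which proves the claim.

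The walk $\omega'$ misses the arc of $x$. By induction, it has a witness $H_2\supseteq\dots\supseteq H_s$. Form $H_1$ from $H_2$ and two cycles carrying the words of $\Omega$ and $\omega''$. Join the two cycles at the start of $\rho_1$, and attach $H_2$ to the second cycle by merging the tails of its anchor edges.

Only one edge of $H_1$ maps to $x$, and it lies on the first cycle. Take this edge as $x_1$, and anchor it at the known position of $x$ in $w$. We have increased the order by one, using one choice among $O(L)$ options.

Finally, a witness of order $1$ is either directed or obtained by taking a bounded number of subloops. Taking a subloop adds at most one change of direction. ∎

### 3.4 Proof of Theorem 1

Take the loop $w$ from Proposition 2, with $L\le2\ell$ edges, and fix an edge $b$. For each root $w_j$, let $Z_j$ be the set of assignments that factor through $w_j$ and make the image of $b$ private there. By Proposition 1, the weight of $Z_j$ is at most $N/(N-L)$. Since $\kappa=O(L^\eta)$, it suffices to show that all remaining assignments have weight $O(L^{1+\eta}/N)$.

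Let $w^+$ be the path that goes once around $w$, beginning with $b$ and ending with a second copy $b'$. This is a folded tree with at most three arcs. Assignments of $w$ correspond, with equal weights, to assignments of $w^+$ in which $b$ and $b'$ have the same entry.

Apply Corollary 1 to $w^+$ with $R=\lceil1/\varepsilon\rceil+1$, choosing the sets $D(\Gamma)$ as follows. If $\Gamma$ has at most $K$ arcs and identifies $b$ with $b'$, it receives a morphism from $w$. Select an occurrence of a witness from Lemma 6, and let $D(\Gamma)$ consist of the images of $x_1,\dots,x_s$. For other quotients, let $D(\Gamma)$ be empty.

The exceptional weight is $O(N(L/N)^R)=O(L/N)$. For any other assignment of $w$, faithfulness forces $\Gamma$ to identify $b$ and $b'$. We can then pull the assignment back to the selected witness, where each $x_i$ is private in $H_i$. Every permutation satisfying the original assignment satisfies this pullback. Given the permutation, the pullback determines the original assignment through the anchor.

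**Orders $s\ge2$.** Delete $x_1$, restrict to $H_2$, delete $x_2$, and continue in this way. By Proposition 1, each witness accounts for weight $O(N^{1-s})$. The total is
$$\sum_{s=2}^K O\!\left(L^{s-1+\eta}N^{1-s}\right)=O(L^{1+\eta}/N).$$

**Order $1$.** For each witness $H_1$, attach $w^+$ by merging the tails of the anchor edges, and fold. Mark the images of the nodes of $w^+$ and all other required vertices. The result is a frame of rank $1$, with core $H_1$, with $O(1)$ arcs, and with $E=\{x_1\}$.

Our assignment extends to an admissible assignment of this frame with the same weight. By Lemma 1 with $R=1$, the unfaithful extensions have weight $O(L/N)$. Summing over $\mathcal W_1$ gives $O(L^{1+\eta}/N)$.

If the extension is faithful, then $b$ and $b'$ have the same image in the frame, so $w$ maps into the frame. A closed walk without backtracking stays in the core. Therefore $w$ covers $H_1$, which is a root $w_j$. The image of $b$ is private, so the assignment lies in $Z_j$. ∎

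## 4 Upper Bounds for EMAC and Extraction

EMAC maps $M$ to $\pi_2(\mathrm{CBC}_{\pi_1}(M))$, where $\pi_1,\pi_2$ are independent random permutations. The standard reduction to collisions [BR05, BPR05] gives the following.

**Corollary 2.** *Fix $\varepsilon>0$ and let $2\le\ell\le N^{1-\varepsilon}$. An adversary making $q$ adaptive queries of at most $\ell$ blocks distinguishes EMAC from a random function with advantage at most*
$$\binom q2\,\frac{d^*(\ell)+1+o(1)}{N}.$$

*Proof.* Replacing $\pi_2$ by a random function costs at most $\binom q2/N$. The answers to distinct queries can then be coupled with independent uniform values until two CBC values collide. In the experiment with independent answers, the queries are independent of $\pi_1$, so a union bound over pairs applies.

We have $\kappa\le d^*(\ell)$, because $W$, when defined, has length $|M|-|M'|<\ell$. Apply Theorem 1 with $\eta=\varepsilon$. ∎

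The leftover hash lemma [HILL99], used as in [DGH+04], gives the second application.

**Corollary 3.** *Fix $\varepsilon,\eta>0$ and let $\ell\le N^{1-\varepsilon}$. Let $X\in G^\ell$ be independent of $\pi$ and have min-entropy at least $h$. Let $Y$ be independent and uniform on $G$. The statistical distance between $(\pi,\mathrm{CBC}_\pi(X))$ and $(\pi,Y)$ is at most*
$$\frac12\sqrt{2^{n-h}+O(\ell^{1+\eta}/N)}.$$

*Proof.* Let $\gamma$ be the probability that two independent copies of $X$ collide under the same $\pi$. By Cauchy–Schwarz, the distance is at most $\frac12\sqrt{N\gamma-1}$. Equal lengths imply $\kappa\le1$, so Theorem 1 gives $\gamma\le2^{-h}+1/N+O(\ell^{1+\eta}/N^2)$. ∎

## 5 Lower Bounds

The leading term in Theorem 1 is correct for every pair of messages.

**Theorem 2.** *Under the assumptions of Theorem 1,*
$$\mathrm{CP}(M,M')\ge\frac{\kappa(M,M')}{N}\left(1-O\!\left(\frac{\ell}{N}\right)\right).$$

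*Proof.* We use the notation of Section 3.4. The $\kappa$ sets $Z_j$ are disjoint, because under an assignment in $Z_j$ the entry of $b$ appears exactly $j$ times on $w$. It suffices to show that each has weight at least $1-O(L/N)$.

Delete the image of $b$ from $w_j$, leaving a path $P$ of weight $N$. An assignment of $P$ specifies an input and an output for the deleted edge.

Reattach that edge at its tail only, which gives a folded tree with $O(1)$ arcs. Given $\pi$, every satisfied assignment of $P$ extends uniquely to this tree. If the input of the deleted edge is also an input on $P$, the extension is unfaithful. By Lemma 1 with $R=1$, these assignments have weight $O(L)$. The same argument at the head handles repeated outputs.

The remaining assignments of $P$ have weight at least $N-O(L)$. Under each of them, the deleted edge can be restored as a private edge. Restoring it multiplies the weight by at least $1/N$. ∎

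**Corollary 4.** *For fixed $\varepsilon>0$ and $2\le\ell\le N^{1-\varepsilon}$, the largest collision probability over distinct messages of at most $\ell$ blocks is $(d^*(\ell)\pm o(1))/N$.*

*Proof.* The all-zero messages of $1$ and $k+1$ blocks have $\kappa=d(k)$. Maximize over $k<\ell$, and apply Theorems 1 and 2. ∎

Finally, the known birthday attack [PvO95] shows that Corollary 2 is tight up to a factor $O(d^*(\ell))$. Query two-block messages with distinct first blocks and independent uniform second blocks. If two tags agree, flip the same bit in both second blocks and query again. EMAC produces another collision, while a random function does so with probability $1/N$. For $4\le q\le\sqrt N$, the advantage is $\Omega(q^2/N)$.
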